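\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\CAT}{\mathsf{CAT}}
\newcommand{\fCAT}{\mathsf{fCAT}}
\newcommand{\Spaces}{\mathsf{Spaces}}
\newcommand{\PShv}{\mathsf{PShv}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\LCorr}{\mathsf{LCorr}}
\newcommand{\RCorr}{\mathsf{RCorr}}
\newcommand{\EFib}{\mathsf{EFib}}
\newcommand{\LFib}{\mathsf{LFib}}
\newcommand{\LFin}{\mathsf{LFin}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\sB}{\mathsf{B}}
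\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cK{\mathcal K}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cZ{\mathcal Z}

\begin{document}

\title{Exponentiable fibrations, one fiber at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayala and Francis that
exponentiable fibrations are classified by a symmetric monoidal flagged
$\infty$-category $\Corr$ of $\infty$-categories and bimodules.
The proof builds an $\infty$-category over $[n]$ by attaching its last
fiber along a functor to presheaves. The Segal condition for $\Corr$ then
becomes the statement that left Kan extension from a full subcategory is
fully faithful. We also deduce the accompanying results on (co)Cartesian,
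left-final, and right-initial fibrations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A functor $\cE\to\cK$ assigns an $\infty$-category to each object of $\cK$
and a bimodule to each morphism. In general these bimodules need not
compose. Ayala and Francis \cite{AF} proved that for an exponentiable
fibration they compose coherently, and that the resulting data determine
the fibration.

The mechanism can be seen over a simplex. An $\infty$-category $\cE$ over
$[n]$ is determined by its restriction to $[n-1]$, its last fiber, and the
horizontal functor in the diagram
\[
\xymatrix{
&& \PShv(\cE_{|n-1}) \ar[d]^-{\text{left Kan extension}}
\\
\cE_{|n} \ar[rr]_-{e\,\mapsto\,\cE(-,e)} \ar@{-->}[urr]
&& \PShv(\cE_{|[n-1]}) .
}
\]
It is exponentiable exactly when its restriction is exponentiable and a
dashed lift exists. The vertical functor is fully faithful, so the lift is
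unique. Thus, to extend an exponentiable fibration by one step is to choose
one bimodule, which is the Segal condition. The case $n=1$ identifies the
morphisms of $\Corr$, and the case $n=2$ computes their composites.

\subsection{Main results}
The statements involve two notions.

\begin{definition}[\cite{flagged}]
A \emph{flagged $\infty$-category} is an essentially surjective functor
from an $\infty$-groupoid to an $\infty$-category. By \cite{flagged}, the
$\infty$-category $\fCAT$ of these is equivalent to that of (large) Segal
spaces, with no completeness imposed. We identify the two, as \cite{AF}
does. The space of $0$-simplices is the \emph{underlying
$\infty$-groupoid}, and an $\infty$-category corresponds to its nerve.
\end{definition}

\begin{definition}
A functor $\pi\colon\cE\to\cK$ is an \emph{exponentiable fibration} if
$\pi^*\colon\Cat_{/\cK}\to\Cat_{/\cE}$ has a right adjoint. These span a
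full subcategory $\EFib_\cK\subset\Cat_{/\cK}$.
\end{definition}

The classification theorem reads as follows. We prove it in
\S\ref{sec.corr}.

\begin{theorem}[{\cite[Main Theorem 1]{AF}}]\label{main1}
There is a large flagged $\infty$-category $\Corr$ for which the following
hold.
\begin{enumerate}
\item Its underlying $\infty$-groupoid is $\Cat^\sim$. Its space of
morphisms from $\cA$ to $\cB$ is the space of bimodules
$\cA^{\op}\times\cB\to\Spaces$. The composite of bimodules $P$ from $\cA$
to $\cB$ and $Q$ from $\cB$ to $\cC$ is the coend $P\otimes_\cB Q$.
\item There is an equivalence $\fCAT(\cK,\Corr)\simeq\EFib_\cK^\sim$,
natural in the $\infty$-category $\cK$.
\item Products of $\infty$-categories extend to a symmetric monoidal
structure on $\Corr$.
\end{enumerate}
\end{theorem}

Two companion theorems locate other classes of fibrations inside $\Corr$.
Given $\cE\to\cK$ and a morphism $f\colon x\to y$ of $\cK$, write
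$\cE_f\to[1]$ for the base change along $f$, and $\Gamma_f$ for its
$\infty$-category of sections. Letting $f$, $x$, and $y$ vary, we obtain
three \emph{left families} and three \emph{right families} of functors:
\[
\begin{array}{llll}
\text{left:} & \cE_{|y}\to\cE_f, & \ev_0\colon\Gamma_f\to\cE_{|x},
& \cE_{|y}\to\cE_{/y};\\[2pt]
\text{right:} & \cE_{|x}\to\cE_f, & \ev_1\colon\Gamma_f\to\cE_{|y},
& \cE_{|x}\to\cE^{x/}.
\end{array}
\]
The next two results are proved in \S\ref{sec.cart} and \S\ref{sec.final}.
In both, $F\colon\cK\to\Corr$ classifies the exponentiable fibration
$\pi\colon\cE\to\cK$.

\begin{theorem}[{\cite[Main Theorem 2]{AF}}]\label{main2}
Unstraightening defines symmetric monoidal monomorphisms
\[
\Spaces^\sim\hookrightarrow\Spaces\hookrightarrow\Cat\hookrightarrow\Corr
\hookleftarrow\Cat^{\op}\hookleftarrow\Spaces^{\op}.
\]
\begin{enumerate}
\item Each of the following is equivalent to $F$ factoring through $\Cat$:
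\textup{(a)} $\pi$ is locally coCartesian;
\textup{(b)} one, equivalently each, left family consists of right
adjoints.
\item Each of the following is equivalent to $F$ factoring through
$\Spaces$:
\textup{(a)} $\pi$ is conservative and locally coCartesian;
\textup{(b)} $\pi$ is conservative and coCartesian;
\textup{(c)} each $\ev_0\colon\Gamma_f\to\cE_{|x}$ is an equivalence of
$\infty$-groupoids;
\textup{(d)} each $\cE_{|y}\to\cE_{/y}$ is a right adjoint whose domain is
an $\infty$-groupoid.
\end{enumerate}
The same holds for $\Cat^{\op}$ and $\Spaces^{\op}$, with Cartesian
fibrations, the right families, and left adjoints.
\end{theorem}

\begin{remark}
Conditions (2c) and (2d), and their duals, correct slips in the statement
in \cite{AF}. There one asks instead that $\ev_1$, respectively
$\cE_{|y}\to\cE_{/y}$, be an equivalence of $\infty$-groupoids. These
conditions fail for the left fibrations $\{1\}\to[1]$ and $[1]\to[1]$,
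respectively.
\end{remark}

\begin{theorem}[{\cite[Main Theorem 3]{AF}}]\label{main3}
$\Corr$ has symmetric monoidal flagged subcategories $\Corr[\Spaces]$,
$\LCorr$, and $\RCorr$, characterized as follows.
\begin{enumerate}
\item Each of the following is equivalent to $F$ factoring through
$\Corr[\Spaces]$: $\pi$ is conservative; each $\Gamma_f$ is an
$\infty$-groupoid; each fiber of $\pi$ is an $\infty$-groupoid.
\item $F$ factors through $\LCorr$ if and only if one, equivalently each,
left family consists of final functors.
\item $F$ factors through $\RCorr$ if and only if one, equivalently each,
right family consists of initial functors.
\end{enumerate}
Fiberwise groupoid completion gives symmetric monoidal functors
$\LCorr\to\Spaces$ and $\RCorr\to\Spaces^{\op}$.
\end{theorem}

\subsection{Motivation}
The proof of Theorem~\ref{main1} in \cite{AF} rests on three long
computations with simplicial spaces. The first constructs certain pushouts
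by hand and checks that they are complete Segal spaces. The second compares
several forms of the Conduch\'e criterion. The third matches
correspondences with bimodules through twisted arrow categories.

Blom \cite{Blom} and Heine \cite{Heine} have since classified arbitrary
functors, and this gives other routes to the theorem. They prove more, with
correspondingly more machinery. Blom establishes a universal property of
Morita double $\infty$-categories. Heine combines fiberwise cocompletion
with straightening for locally Cartesian fibrations.

Our aim is to show that Theorem~\ref{main1} needs none of this. A single
property of the restricted Yoneda functor (Lemma~\ref{yoneda}) both
classifies correspondences and detects exponentiability. The induction
described above then yields the Segal condition and the composition law
together. Section~\ref{sec.corr} invokes no straightening theorem, no
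finality criterion, and no prior form of the Conduch\'e criterion.

\begin{remark}
From \cite{AF} we keep the definition of $\Corr$ and two formal steps:
descent in simplicial spaces, and the construction of $\pi_*$ by
restriction from simplicial spaces. For ordinary categories, the
exponentiability criterion is due to Giraud \cite{Giraud} and Conduch\'e
\cite{Conduche}, and its reading in terms of bimodules to B\'enabou (see
\cite{Street}). Lurie treats the criterion for quasi-categories in
\cite[\S B.3]{HA}. Formulations in terms of presheaves, close to our
Proposition~\ref{criterion}, appear in work of Hinich \cite[\S2.3]{Hinich}
and in \cite[Tag 05ML]{Kerodon}.
\end{remark}

\begin{remark}
The statements of Lemmas~\ref{classify} and~\ref{pushout} are known. For
the first see \cite{AF}, \cite{Hinich}, and Stevenson's Quillen
equivalences \cite{Stevenson}; our proof uses Lurie's relative join
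\cite[Tag 0242]{Kerodon}. The second follows from results of Haine, Ramzi,
and Steinebrunner \cite{HRS}, and our proof adapts their idea, also found
in Martini--Wolf \cite{MW}, of studying a pushout through Kan extensions.
Substituting \cite{HRS} into \cite{AF} shortens the treatment of pushouts,
but leaves the third computation above. What we contribute is the
derivation of both lemmas from Lemma~\ref{yoneda}, and the inductive proof
of the theorem from them.
\end{remark}

\subsection{Conventions}
All constructions are homotopy-invariant. Fibrations and correspondences
are between small $\infty$-categories. We write $\cC^\sim$ for the maximal
subgroupoid of $\cC$, $\sB\cC$ for its groupoid completion, and
$\yo\colon\cC\to\PShv(\cC)$ for its Yoneda embedding. For $\cC\to\cD$ and
$d\in\cD$ we put $\cC_{/d}=\cC\times_\cD\cD_{/d}$, and similarly
$\cC^{d/}$. The base change of $\cE\to\cK$ along $\sigma\colon[n]\to\cK$ is
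$\cE_\sigma\to[n]$.

We use the following foundational facts.

\begin{enumerate}
\item[\textbf{(K)}] \emph{Kan extensions} \cite[\S4.3.2]{HTT}.
Let $\cA\subset\cD$ be a full subcategory of a small $\infty$-category, and
let $g\colon\cA\to\cZ$ have cocomplete target. Let $\Ext(g,\cD)$ be the
fiber of $\Fun(\cD,\cZ)\to\Fun(\cA,\cZ)$ over $g$. An object $G$ of it is
initial if and only if $\colim(\cA_{/d}\to\cA\to\cZ)\to G(d)$ is an
equivalence for all $d$. This condition is automatic for $d\in\cA$.

\item[\textbf{(P)}] \emph{Presheaves} \cite[\S4.3.2, \S5.1.5]{HTT}.
Each $X\in\PShv(\cA)$ is the colimit of $\yo$ over $\cA_{/X}$. For a full
subcategory $u\colon\cA'\subset\cA$, the left adjoint $u_!$ of the
restriction functor $u^*$ is fully faithful and extends $u$. Its image
\[
\gen{\cA'}\subset\PShv(\cA)
\]
is therefore the closure of $\yo(\cA')$ under colimits, and
$u^*\colon\gen{\cA'}\to\PShv(\cA')$ is an equivalence. Moreover, $X$ lies
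in $\gen{\cA'}$ if and only if the counit
$u_!u^*X\simeq\colim_{\cA'_{/X}}\yo\to X$ is an equivalence.

\item[\textbf{(J)}] \emph{Joins}.
The functor $\Cat_{/[1]}\to\Cat\times\Cat$ taking the two fibers has right
adjoint $(\cA,\cB)\mapsto\cA\star\cB$. Indeed, for quasi-categories the
definition of the join \cite[\S1.2.8]{HTT} gives an isomorphism
$\Fun_{/[1]}(\cE,\cA\star\cB)\cong
\Fun(\cE_{|0},\cA)\times\Fun(\cE_{|1},\cB)$. The join has fibers $\cA$ and
$\cB$, and $(\cA\star\cB)(a,b)\simeq\ast$ for $a\in\cA$, $b\in\cB$.

\item[\textbf{(S)}] \emph{Simplicial spaces} \cite{Rezk,JT}.
The nerve identifies $\Cat$ with the full subcategory of $\PShv(\bDelta)$
of objects local for the \emph{generating maps}
\[
[n-1]\amalg_{\{n-1\}}\{n-1<n\}\longrightarrow[n]\quad(n\geq1),
\qquad J\longrightarrow[0].
\]
Here $J$ is the levelwise discrete nerve of the contractible groupoid on
two objects. As in any $\infty$-topos \cite[\S6.1]{HTT}, base change in
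$\PShv(\bDelta)$ has a right adjoint, and $Y\mapsto\PShv(\bDelta)_{/Y}$
carries colimits to limits.
\end{enumerate}

\section{Correspondences}\label{sec.corr}
We first study $\infty$-categories over $[1]$. We then apply the results to
the last step of an $\infty$-category over $[n]$, and obtain
Theorem~\ref{main1}.

\subsection{Correspondences as bimodules}
We classify correspondences, and recognize pushouts among them, by means of
the following property of the restricted Yoneda functor.

\begin{lemma}\label{yoneda}
Let $\cA\subset\cD$ be a full subcategory, and let
$h_\cD\colon\cD\to\PShv(\cA)$ be the functor $d\mapsto\cD(-,d)_{|\cA}$. For
an extension $G\in\Ext(\yo,\cD)$ of $\yo\colon\cA\to\PShv(\cA)$, the
following are equivalent.
\begin{enumerate}
\item $G$ is initial.
\item $G$ is equivalent to $h_\cD$.
\item The map $\cD(a,d)\to\Map(Ga,Gd)$ is an equivalence for all $a\in\cA$
and $d\in\cD$.
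\end{enumerate}
\end{lemma}

\begin{proof}
The Yoneda lemma gives (2)$\Rightarrow$(3). If (3) holds, then $G$ induces
equivalences $\cA_{/d}\simeq\cA_{/Gd}$ over $\cA$, so (P) and (K) give (1).
In particular $h_\cD$ is initial, whence (1)$\Rightarrow$(2).
\end{proof}

\begin{definition}
The space $\Corr(\cA,\cB)$ of \emph{correspondences from $\cA$ to $\cB$} is
the fiber of $(\Cat_{/[1]})^\sim\to\Cat^\sim\times\Cat^\sim$ over
$(\cA,\cB)$. A \emph{map of correspondences} is a functor over $[1]$
identified with the identity on both fibers. The \emph{bimodule} of a
correspondence $\cE$ is
\[
M_\cE:=(h_\cE)_{|\cB}\colon\cB\longrightarrow\PShv(\cA).
\]
Given a full subcategory $u\colon\cA'\subset\cA$, we write $\cE'\subset\cE$
for the full subcategory spanned by $\cA'$ and $\cB$.
\end{definition}

A map of correspondences is an equivalence exactly when it induces
equivalences on the spaces of morphisms from objects of $\cA$ to objects of
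$\cB$.

\begin{lemma}\label{classify}
The assignment $\cE\mapsto M_\cE$ is an equivalence
\[
\Corr(\cA,\cB)\simeq\Map\bigl(\cB,\PShv(\cA)\bigr).
\]
It identifies the map $\cE\mapsto\cE'$ with postcomposition by $u^*$.
\end{lemma}

\begin{proof}
Put $\cP=\PShv(\cA)$. Let $T$ be the space of pairs $(\cE,G)$ with
$\cE\in\Corr(\cA,\cB)$ and $G$ an initial object of $\Ext(\yo,\cE)$. The
projection $T\to\Corr(\cA,\cB)$ has contractible fibers. By
Lemma~\ref{yoneda}, it identifies the assignment in question with
\[
\rho\colon T\longrightarrow\Map(\cB,\cP),\qquad(\cE,G)\mapsto G_{|\cB}.
\]
Fix $M\colon\cB\to\cP$. Using $\yo\star M$ and the unit of the adjunction
(J), form
\[
\cC_M:=(\cA\star\cB)\underset{\cP\star\cP}{\times}(\cP\times[1]).
\]
This is a correspondence from $\cA$ to $\cB$, and its projection to $\cP$
induces equivalences $\cC_M(a,b)\simeq\cP(\yo a,Mb)$. In particular it is
small.

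By (J), composing with this projection identifies the space of maps of
correspondences $\cE\to\cC_M$ with the space of functors $G\colon\cE\to\cP$
extending $\yo$ and $M$. Such a map is an equivalence if and only if $G$
satisfies Lemma~\ref{yoneda}(3), that is, if and only if $G$ is initial. So
$\rho^{-1}(M)$ is the space of correspondences equipped with an equivalence
to $\cC_M$. This space is contractible.

For the last claim, note that $u^*\circ(h_\cE)_{|\cE'}\simeq h_{\cE'}$.
Hence $(\cE,G)\mapsto(\cE',u^*\circ G_{|\cE'})$ maps $T$ to the
corresponding space for $\cA'$. This map covers both $\cE\mapsto\cE'$ and
$M\mapsto u^*\circ M$.
\end{proof}

\begin{lemma}\label{pushout}
Let $\cE$ be a correspondence from $\cA$ to $\cB$, and let $\cA'\subset\cA$
be full. The functor $\varphi\colon\cA\amalg_{\cA'}\cE'\to\cE$ is an
equivalence if and only if $M_\cE$ takes values in $\gen{\cA'}$.
\end{lemma}

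\begin{proof}
Let $\cD$ be the pushout. Taking fibers over $[1]$ preserves colimits by
(J), so $\cD$ is a correspondence from $\cA$ to $\cB$ and $\varphi$ is a
map of correspondences. Each of the following conditions is equivalent to
the one before it.
\begin{itemize}
\item $\varphi$ is an equivalence.
\item $h_\cE\circ\varphi$ is initial in $\Ext(\yo,\cD)$. This uses
Lemma~\ref{yoneda}(3), for $\cE$ and for $\cD$.
\item $(h_\cE)_{|\cE'}$ is initial in $\Ext(\yo_{|\cA'},\cE')$. Indeed,
$\Fun(-,\PShv(\cA))$ carries pushouts to pullbacks, so restriction
$\Ext(\yo,\cD)\to\Ext(\yo_{|\cA'},\cE')$ is an equivalence.
\item $M_\cE(b)\in\gen{\cA'}$ for each $b\in\cB$. This uses (K) and (P),
together with the equivalence $\cA'_{/b}\simeq\cA'_{/M_\cE(b)}$ induced by
$h_\cE$. \qedhere
\end{itemize}
\end{proof}

\subsection{Exponentiable fibrations}
We express exponentiability as a condition on the last step of each
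simplex. For $n\geq1$, the functor $[n]=[n-1]\star\{n\}\to[1]$ makes any
$\cE\to[n]$ a correspondence from $\cE_{|[n-1]}$ to $\cE_{|n}$.

\begin{definition}
A functor $\cE\to[n]$, with $n\geq 1$, is \emph{tight} if
$M_\cE\colon\cE_{|n}\to\PShv(\cE_{|[n-1]})$ takes values in
$\gen{\cE_{|n-1}}$.
\end{definition}

By Lemma~\ref{pushout}, $\cE\to[n]$ is tight if and only if the following
functor from a pushout in $\Cat$ is an equivalence:
\begin{equation}\label{glue}
\cE_{|[n-1]}\underset{\cE_{|n-1}}{\amalg}\cE_{|\{n-1<n\}}
\longrightarrow\cE .
\end{equation}

\begin{lemma}\label{local}
Let $X$ be a simplicial space over an $\infty$-category $\cK$. Then $X$ is
an $\infty$-category if and only if
\[
\Map_{/\cK}([n],X)\longrightarrow\Map_{/\cK}(S,X)
\]
is an equivalence for each generating map $S\to[n]$ and each
$\sigma\colon[n]\to\cK$. In particular, $X$ is an $\infty$-category if
every base change $X_\sigma$ is one.
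\end{lemma}

\begin{proof}
The map $\Map([n],X)\to\Map(S,X)$ lies over the equivalence
$\Map([n],\cK)\simeq\Map(S,\cK)$, and the displayed map is its fiber over
$\sigma$. So the first claim follows from (S). The second follows because
the displayed map is unchanged when $X\to\cK$ is replaced by
$X_\sigma\to[n]$.
\end{proof}

\begin{prop}\label{criterion}
A functor $\pi\colon\cE\to\cK$ is an exponentiable fibration if and only if
$\cE_\sigma\to[n]$ is tight for all $n\geq1$ and $\sigma\colon[n]\to\cK$.
Consequently, exponentiability is preserved by base change, and is detected
by the base changes to simplices.
\end{prop}

\begin{proof}
If $\pi^*$ is a left adjoint, it preserves the pushout
$[n]\simeq[n-1]\amalg_{\{n-1\}}\{n-1<n\}$ in $\Cat_{/\cK}$. Thus
\eqref{glue} is an equivalence for each $\cE_\sigma$.

Conversely, suppose each $\cE_\sigma$ is tight. Let
$\pi_*\colon\PShv(\bDelta)_{/\cE}\to\PShv(\bDelta)_{/\cK}$ be right adjoint
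to base change. It suffices to show that $\pi_*\cZ$ is an $\infty$-category
for each $\cZ\in\Cat_{/\cE}$. By Lemma~\ref{local} and adjunction, we need
$\Map_{/\cE}(-,\cZ)$ to invert
\[
S\times_\cK\cE\longrightarrow\cE_\sigma
\]
for each generating map $S\to[n]$ and each $\sigma$. Since
$\Map_{/\cE}(-,\cZ)$ is a fiber of $\Map(-,\cZ)\to\Map(-,\cE)$, it is
enough that $\Map(-,\cC)$ invert this map for every $\infty$-category
$\cC$.

For $n\geq1$, the domain is the pushout in \eqref{glue} for $\cE_\sigma$,
formed in simplicial spaces, so the claim is the tightness of $\cE_\sigma$.
For $n=0$, the map is the projection $J\times\cE_\sigma\to\cE_\sigma$, and
the claim holds because $\Fun(\cE_\sigma,\cC)$ is local for $J\to[0]$.
\end{proof}

\begin{lemma}\label{step}
Every functor to $[0]$ is exponentiable. For $n\geq1$, a functor
$\cE\to[n]$ is exponentiable if and only if it is tight and
$\cE_{|[n-1]}\to[n-1]$ is exponentiable. In particular, every functor to
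$[1]$ is exponentiable.
\end{lemma}

\begin{proof}
Consider $\cE\to[n]$, with $n\geq0$. Since $[n]$ is a poset, in any
$\cE_\sigma$ the space of morphisms from $(i,a)$ to $(i',e)$, for
$i\leq i'$, is $\cE(a,e)$. Separating off the last vertex of $\sigma$, we
can therefore restate the criterion of Proposition~\ref{criterion}:
\begin{itemize}
\item[$(\ast)$] For each $\tau\colon[k]\to[n]$ and each $e\in\cE$ over a
vertex $j\geq\tau(k)$, the restriction of $\cE(-,e)$ along
$\cE_\tau\to\cE$ lies in $\gen{(\cE_\tau)_{|k}}$.
\end{itemize}
If $j=\tau(k)$, this restriction is represented by $(k,e)$, so the
condition holds. This settles the case $n=0$.

Let $n\geq1$. The two stated conditions are necessary by
Proposition~\ref{criterion}. Assume them. Then $(\ast)$ holds for $j<n$,
since $\cE_{|[n-1]}$ is exponentiable. There remains the case
$\tau(k)<j=n$. Here $\cE_\tau\to\cE$ factors through $\cE_{|[n-1]}$. The
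restriction functor $\PShv(\cE_{|[n-1]})\to\PShv(\cE_\tau)$ preserves
colimits. By the case $j=n-1$, it sends the generators of
$\gen{\cE_{|n-1}}$ into $\gen{(\cE_\tau)_{|k}}$, and hence sends all of
$\gen{\cE_{|n-1}}$ there. By tightness, this applies to $M_\cE(e)$.

Finally, tightness is automatic when $n=1$.
\end{proof}

\subsection{Classifying correspondences}
We now define $\Corr$ and prove the first two parts of
Theorem~\ref{main1}. By Proposition~\ref{criterion}, base change makes
$\cK\mapsto\EFib_\cK$ a functor $\Cat^{\op}\to\CAT$, to large
$\infty$-categories.

\begin{definition}[\cite{AF}]
$\Corr$ is the simplicial space $[n]\mapsto\Corr_n:=\EFib_{[n]}^\sim$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main1}(1)]
\emph{Objects and morphisms.} Lemma~\ref{step} gives $\Corr_0=\Cat^\sim$
and $\Corr_1=(\Cat_{/[1]})^\sim$. So the space of edges from $\cA$ to $\cB$
is $\Corr(\cA,\cB)$. By Lemma~\ref{classify} this is
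$\Map(\cA^{\op}\times\cB,\Spaces)$.

\emph{The Segal condition.} We must show that
\[
\Corr_n\longrightarrow\Corr_{n-1}\times_{\Corr_0}\Corr_1
\]
is an equivalence for $n\geq2$. Both sides map to
$\Corr_{n-1}\times\Cat^\sim$, by recording the part over $[n-1]$ and the
last fiber. Fix a point $(\cA\to[n-1],\cB)$ of this space, and let
$u\colon\cA'\subset\cA$ be the fiber over $n-1$.

By (J), lifting a functor $\cE\to[1]$ to $[n]=[n-1]\star\{n\}$ amounts to
giving a functor $\cE_{|0}\to[n-1]$. So the space of all
$\infty$-categories over $[n]$ with the chosen restrictions is
$\Corr(\cA,\cB)$. By Lemma~\ref{step}, the exponentiable ones are the tight
ones. Lemma~\ref{classify} therefore identifies the map on fibers with
\[
u^*\circ-\colon\Map\bigl(\cB,\gen{\cA'}\bigr)\longrightarrow
\Map\bigl(\cB,\PShv(\cA')\bigr).
\]
This is an equivalence by (P). Hence $\Corr$ is a flagged
$\infty$-category.

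\emph{Composition.} Let $\cE\to[2]$ be exponentiable, with fibers
$\cA,\cB,\cC$ and with bimodules $P\colon\cB\to\PShv(\cA)$ over $\{0<1\}$
and $Q\colon\cC\to\PShv(\cB)$ over $\{1<2\}$. Let $v$ and $u$ be the
inclusions of $\cA$ and $\cB$ into $\cE_{|[1]}$. Tightness gives
$M_\cE\simeq u_!u^*M_\cE\simeq u_!Q$, so the bimodule over $\{0<2\}$ is
$v^*u_!Q$. The functor $v^*u_!\colon\PShv(\cB)\to\PShv(\cA)$ preserves
colimits and restricts to $P$ on $\cB$. It is therefore the coend
$X\mapsto\int^{b\in\cB}P(b)\times X(b)$, and
$v^*u_!Q\simeq P\otimes_\cB Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
As a simplicial space, $\cK$ is the colimit of its simplices. With (S),
this gives, naturally in $\cK$,
\[
\fCAT(\cK,\Corr)\simeq\lim_{[n]\to\cK}\EFib_{[n]}^\sim
\ \subset\
\lim_{[n]\to\cK}\bigl(\PShv(\bDelta)_{/[n]}\bigr)^\sim
\simeq\bigl(\PShv(\bDelta)_{/\cK}\bigr)^\sim .
\]
The inclusion is a limit of inclusions of path components. Its image
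consists of those $X\to\cK$ for which each $X_\sigma\to[n]$ is an
exponentiable fibration of $\infty$-categories. By Lemma~\ref{local} and
Proposition~\ref{criterion}, these are exactly the exponentiable fibrations
over $\cK$.
\end{proof}

\subsection{Symmetric monoidal structure}
The monoidal structure comes from fiber products over the base.

\begin{proof}[Proof of Theorem~\ref{main1}(3)]
Exponentiable fibrations include the identities, and are closed under
composition because left adjoints are. They are also closed under base
change. Hence $\EFib_\cK\subset\Cat_{/\cK}$ is closed under finite
products, and base change preserves these products. So
$\cK\mapsto\EFib_\cK$ lifts to Cartesian symmetric monoidal
$\infty$-categories \cite[\S2.4.1]{HA}. Passing to maximal subgroupoids and
restricting to $\bDelta$ makes $\Corr$ a commutative monoid in Segal
spaces. On $\Corr_0$ the operation is the product of $\infty$-categories.
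\end{proof}

This completes the proof of Theorem~\ref{main1}. Note that the monoidal
product of bimodules $P$ and $P'$ is
$((a,a'),(b,b'))\mapsto P(a,b)\times P'(a',b')$.

\section{Cartesian and coCartesian fibrations}\label{sec.cart}
We compare $\Corr$ with the classifying objects of (co)Cartesian
fibrations. From here on we use Lurie's straightening theorem
\cite[\S3.2]{HTT}, to which Theorem~\ref{main2} refers. It identifies
$\Fun(\cK,\Cat)$ with the $\infty$-category of coCartesian fibrations over
$\cK$, naturally in $\cK$ \cite[Appendix A]{GHN}, and $\Fun(\cK,\Spaces)$
with that of left fibrations. We also use that a functor $\cC\to\cD$ is a
right adjoint if and only if each $\cC^{d/}$ has an initial object, and is
final if and only if each $\sB(\cC^{d/})$ is contractible
\cite[Theorem 4.1.3.1]{HTT}.

\subsection{Characterizing (co)Cartesian fibrations}
Fix $\pi\colon\cE\to\cK$. For $f\colon x\to y$ and $a\in\cE_{|x}$, put
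$\cR(f,a):=\cE_{|y}\times_{\cE_f}(\cE_f)^{a/}$. This is the left fibration
over $\cE_{|y}$ classified by $\cE_f(a,-)$. Thus $\pi$ is locally
coCartesian exactly when each $\cR(f,a)$ has an initial object.

\begin{lemma}\label{families}
Choose any one of the three left families. It consists of right adjoints if
and only if each $\cR(f,a)$ has an initial object. It consists of final
functors if and only if each $\sB\cR(f,a)$ is contractible.
\end{lemma}

\begin{proof}
We compute the undercategories. For $\cE_{|y}\to\cE_f$, the undercategory
at $a\in\cE_{|x}$ is $\cR(f,a)$, and those at objects of $\cE_{|y}$ have
initial objects.

For $\cE_{|y}\to\cE_{/y}$, the functor $\cE_f\to\cE_{/y}$ identifies
$\cR(f,a)$ with the undercategory at $(a,f)$. Indeed, both are left
fibrations over $\cE_{|y}$ whose fiber at $b$ is the fiber of
$\cE(a,b)\to\cK(x,y)$ over $f$.

The functor $\ev_0\colon\Gamma_f\to\cE_{|x}$ is a Cartesian fibration, by
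precomposition, with fibers $\cR(f,a)$. Cartesian transport is right
adjoint to the fully faithful inclusion $\cR(f,a)\subset(\Gamma_f)^{a/}$. A
coreflective subcategory has the same groupoid completion as the ambient
$\infty$-category, and one has an initial object if and only if the other
does.
\end{proof}

\begin{lemma}\label{cartesian}
A functor is a (co)Cartesian fibration if and only if it is exponentiable
and locally (co)Cartesian.
\end{lemma}

\begin{proof}
Exponentiability is invariant under taking opposites, so we treat the
Cartesian case. We may assume $\pi$ is locally Cartesian. Take
$\sigma\colon[n]\to\cK$, an object $e\in\cE_\sigma$ over $n$, and a locally
Cartesian morphism $d\to e$ over $n-1<n$. Consider the map
\[
\eta\colon\cE_\sigma(-,d)\longrightarrow\cE_\sigma(-,e)
\]
of presheaves on $(\cE_\sigma)_{|[n-1]}$. It is an equivalence on the fiber
$\cA'=(\cE_\sigma)_{|n-1}$, and its domain lies in $\gen{\cA'}$. By (P),
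its codomain lies in $\gen{\cA'}$ if and only if $\eta$ is an equivalence.

The components of $\eta$ are the maps $\cE(a,d)_g\to\cE(a,e)_{fg}$, where
$f$ is the last edge of $\sigma$, the edge $g$ ends at $n-1$, and
subscripts denote fibers over morphisms of $\cK$. So, by
Proposition~\ref{criterion}, $\pi$ is exponentiable if and only if these
maps are equivalences for all locally Cartesian $d\to e$, all $a$, and all
$g\colon\pi a\to\pi d$. This says that every locally Cartesian morphism is
Cartesian, which holds if and only if $\pi$ is a Cartesian fibration
\cite[Propositions 2.4.4.3 and 2.4.2.8]{HTT}.
\end{proof}

\subsection{Left fibrations and right fibrations}
We add conservativity and finish the comparison.

\begin{lemma}\label{conservative}
The following are equivalent: $\pi$ is conservative; each fiber of $\pi$ is
an $\infty$-groupoid; each $\Gamma_f$ is an $\infty$-groupoid.
\end{lemma}

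\begin{proof}
A morphism over an equivalence is equivalent to a morphism in a fiber, so
the first two conditions agree. The components of a morphism of $\Gamma_f$
lie in fibers, so the second implies the third. Conversely, $\cE_{|x}$ is a
retract of $\Gamma_{\mathrm{id}_x}=\Fun([1],\cE_{|x})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{cartesian}, unstraightening gives functors
$\Fun(\cK,\Cat)\to\EFib_\cK$, natural in $\cK$ and preserving finite
products. Equivalences over $\cK$ preserve coCartesian morphisms, so on
maximal subgroupoids these functors are inclusions of path components.
Restricting to $\bDelta$ gives a symmetric monoidal monomorphism
$\Cat\hookrightarrow\Corr$, which we precompose with
$\Spaces^\sim\subset\Spaces\subset\Cat$.

Thus $F$ factors through $\Cat$ exactly when $\pi$ is coCartesian, and (1)
follows from Lemmas~\ref{families} and~\ref{cartesian}. It factors through
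$\Spaces$ exactly when, in addition, the fibers of $\pi$ are
$\infty$-groupoids. So (2) follows from (1) and Lemma~\ref{conservative},
since a functor between $\infty$-groupoids is a right adjoint if and only
if it is an equivalence. The Cartesian statements follow by taking
opposites.
\end{proof}

\section{Left-final and right-initial fibrations}\label{sec.final}
We construct the subcategories in Theorem~\ref{main3}, and then the
groupoid completion functors.

\subsection{Left-final and right-initial correspondences}
The required closure properties can be read off from bimodules.

\begin{definition}
A bimodule $P\colon\cA^{\op}\times\cB\to\Spaces$ is \emph{left-final} if
$\colim_{b}P(a,b)\simeq\ast$ for each $a$. It is \emph{right-initial} if
$\colim_{a}P(a,b)\simeq\ast$ for each $b$. The simplicial subspaces
$\LCorr$, $\RCorr$, and $\Corr[\Spaces]$ of $\Corr$ consist of the
simplices whose edges are all left-final, whose edges are all
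right-initial, and whose vertices are all $\infty$-groupoids, respectively.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main3}(1)--(3)]
The colimit of $\yo\colon\cB\to\PShv(\cB)$ is the terminal presheaf. So $P$
is left-final if and only if its colimit-preserving extension
$\PShv(\cB)\to\PShv(\cA)$ preserves the terminal object. This holds for
identity bimodules, and is closed under composition by
Theorem~\ref{main1}(1). It is closed under monoidal products, since
products of spaces preserve colimits in each variable. Hence $\LCorr$ is a
Segal subspace and a commutative submonoid of $\Corr$. The same holds for
$\RCorr$ by duality, and for $\Corr[\Spaces]$ because $\infty$-groupoids
are closed under finite products.

A map $F$ factors through one of these subspaces if and only if its values
on objects and morphisms lie in it. Now (1) is Lemma~\ref{conservative}.
Since $\sB\cR(f,a)\simeq\colim_b\cE_f(a,b)$, part (2) is
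Lemma~\ref{families}. Part (3) is dual.
\end{proof}

\subsection{Fiberwise groupoid completion}
It remains to construct $\LCorr\to\Spaces$; the functor
$\RCorr\to\Spaces^{\op}$ is obtained by taking opposites.

\begin{proof}[End of the proof of Theorem~\ref{main3}]
Let $\LFin_\cK\subset\EFib_\cK$ be the full subcategory of fibrations
classified by functors to $\LCorr$. By Lemmas~\ref{families}
and~\ref{cartesian}, it contains the $\infty$-category $\LFib_\cK$ of left
fibrations. Functors over $\cK$ from $\pi\colon\cE\to\cK$ to the
unstraightening of $X\colon\cK\to\Spaces$ are natural transformations
$\ast\to X\circ\pi$. So the inclusion $\LFib_\cK\subset\LFin_\cK$ has a
left adjoint $L$, where $L\cE$ is classified by the left Kan extension of
$\ast$ along $\pi$.

On the fiber over $y$, the unit $\cE\to L\cE$ is the composite
$\cE_{|y}\to\cE_{/y}\to\sB(\cE_{/y})$. The first functor is final, so the
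composite is a groupoid completion. Equivalences of left fibrations are
detected on fibers. Therefore a map over $\cK$ from $\cE$ to a left
fibration is a unit if and only if it is a groupoid completion on each
fiber.

This last property is stable under base change and under finite products.
By the former, the functors $L$ assemble into a transformation
$\LFin_\cK\to\LFib_\cK$ natural in $\cK$. Explicitly, the inclusion between
the associated Cartesian fibrations over $\Cat$ has a relative left adjoint
\cite[Proposition 7.3.2.6]{HA}, and stability under base change says that
this adjoint preserves Cartesian morphisms. By the latter, each $L$
preserves finite products. Passing to maximal subgroupoids and restricting
to $\bDelta$ gives the symmetric monoidal functor $\LCorr\to\Spaces$.
\end{proof}

\end{document}
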